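\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\normal}{\mathsf{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{A short proof that truncated series estimators are\\
nearly minimax for symmetric convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Javanmard and Zhang proved that, on a symmetric polytope given by $m$
two-sided linear constraints, the best truncated series estimator has
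risk at most $2\cdot10^8\ln m$ times the minimax risk. We give an
elementary one-page proof, with the factor $96\ln m$. It consists of one
derivative of a determinant, one Gaussian integral and a union bound.
The same proof gives the factor $64T^2$ for any symmetric body with
type-2 constant $T$, which confirms a conjecture of Neykov. We also show
that the order $\log m$ for polytopes cannot be improved.
\end{abstract}

\section{Introduction}

This paper is about estimating a point of a known set
$X\subseteq\reals^n$ from one observation in Gaussian noise. A truncated
series estimator returns the orthogonal projection of the observation on
a subspace fixed in advance. Javanmard and Zhang~\cite{jz} showed that,
when $X=\{x:\|Ax\|_\infty\le1\}$ and $A$ has $m$ rows, such an estimator
is minimax up to a factor $O(\log m)$. We give a short proof of their
theorem from first principles.

\smallskip
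\noindent{\bf Example.} Let $x$ list the values of a $1$-Lipschitz
function, bounded by $1$, at $n\ge2$ points of a metric space. At most
$n^2$ two-sided constraints describe the possible vectors $x$. So,
wherever the points lie, some projection is minimax up to a factor
$192\ln n$.
\smallskip

The idea is to let a single matrix supply both the estimator and the
evidence that no estimator does much better. Among all averages $Q$ of
the matrices $xx^T$, $x\in X$, take one that maximizes $\det(I+Q)$, and
put $D=\tr Q(I+Q)^{-1}$. At unit noise level, the first-order condition
shows that projecting on the leading eigenvectors of $Q$ has risk at
most $4D$. On the other hand, $D$ is the Bayes risk of the prior
$\normal(0,Q)$. Once its covariance is divided by $6\ln m$, this prior
has most of its mass in $X$, and this forces every estimator to have
risk $\Omega(D/\log m)$.

\subsection{Related work}

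The subject starts from the results of Pinsker~\cite{pinsker} on
ellipsoids and of Donoho, Liu and MacGibbon~\cite{dlm} on
orthosymmetric, quadratically convex sets. For polytopes, the proof
in~\cite{jz} derives a duality for Kolmogorov widths from a restricted
invertibility theorem of Bourgain--Tzafriri type. It turns this duality
into a volume estimate for a section of $X$, and concludes with nets,
packings and Fano's inequality. None of these steps is needed here.

The closest earlier argument is due to Juditsky and
Nemirovski~\cite{jn1,jn2}. They treat general linear estimators, in a
much broader setting that includes symmetric polytopes and indirect
observations. Following Pinsker, they bound the minimax risk from below
with a Gaussian prior, shrunk until a union bound puts most of it in
$X$. That outline is also ours, and $D$ is a special case of their Bayes
risk functional. We simplify the two substantial steps.

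First, they match the prior to an estimator through a semidefinite
relaxation and conic duality; to get a projection one would still have
to round that estimator. Maximizing the determinant, rather than the
Bayes risk, gives the projection after one differentiation. Second,
\cite{jn1} estimates the loss incurred outside $X$, and the resulting
logarithm involves the size of $X$ relative to the minimax risk. The
longer analysis in~\cite{jn2} removes this dependence and gives a
logarithmic factor for unsquared losses. We use a bounded exponential
loss, so there is nothing to estimate outside $X$.

The tools themselves are classical. The determinant step is the argument
of Kiefer and Wolfowitz~\cite{kw}, with the identity added as in
Bayesian $D$-optimal design~\cite{cv}. Rounding shrinkage weights to $0$
or $1$ at a constant cost goes back to~\cite{dlm}, and passing to a
bounded loss is a familiar device in minimax lower bounds.

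Finally, Neykov~\cite{neykov} approaches type-2 bodies through Carl's
inequality and local entropy. For projections this route loses a
logarithm involving the diameter, and he conjectures that the loss is
unnecessary. Section~\ref{sec:type} proves this.

\section{Preliminaries}

\subsection{Notations and definitions}

We write $\|\cdot\|$ for the Euclidean norm, $B_p^n$ for the unit ball
of $\ell_p^n$, and $U\preceq V$ when $V-U$ is positive semidefinite. All
projections are orthogonal. As in~\cite{jz}, $\F_p^{m,n}$ is the family
of bounded sets of the form $\{x\in\reals^n:\|Ax\|_p\le1\}$ with
$A\in\reals^{m\times n}$. We use two textbook bounds for standard normal
variables $g,g_1,\dots,g_d$ and $t\ge0$:
\begin{equation}\label{eq:gauss}
\prob(|g|>t)\le e^{-t^2/2},\qquad
\E\max_{j\le d}|g_j|\le\sqrt{2\ln(2d)}.
\end{equation}

\subsection{Minimax risk}

We observe $y=x+w$, where $x$ belongs to a nonempty compact set $X$ and
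$w\sim\normal(0,\sigma^2I)$. Define
\[
R(X,\sigma)=\inf_M\sup_{x\in X}\E\|x-M(y)\|^2,\qquad
R_T(X,\sigma)=\min_P\max_{x\in X}\E\|x-Py\|^2,
\]
where $M$ ranges over measurable maps and $P$ over projections. The
quantities of interest are
\[
\beta(X)=\sup_{\sigma>0}\frac{R_T(X,\sigma)}{R(X,\sigma)},\qquad
\beta_p^{m,n}=\sup_{X\in\F_p^{m,n}}\beta(X).
\]
Replacing $(X,\sigma)$ by $(X/\sigma,1)$ divides both risks by
$\sigma^2$, and $\F_p^{m,n}$ is closed under dilation. We therefore
\emph{take $\sigma=1$ throughout}, and write $R(X)$ and $R_T(X)$. The
risk of a projection $P$ at $x$ is then
\begin{equation}\label{eq:risk}
\E\|x-Py\|^2=x^T(I-P)x+\tr P.
\end{equation}

\subsection{Effective dimension}

The \emph{effective dimension} of a matrix $Q\succeq0$ with eigenvalues
$\lambda_1,\dots,\lambda_n$ is
\[
D(Q)=\tr Q(I+Q)^{-1}=\sum_j\frac{\lambda_j}{1+\lambda_j}.
\]
Comparing the sums term by term gives
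\begin{equation}\label{eq:scale}
D(Q)\le L\,D(Q/L)\qquad\text{for }L\ge1.
\end{equation}
We set $\Q(X)=\conv\{xx^T:x\in X\}$. This is a compact convex set of
positive semidefinite matrices.

\section{Main results}

\begin{theorem}\label{thm:main}
For every $m\ge2$, every $n$ and every $X\in\F_\infty^{m,n}$, we have
$\beta(X)\le96\ln m$. Moreover, if $n=\Omega(\log m)$ and
$n\le m-\sqrt m$, then
$\beta_\infty^{m,n}=\Omega\big(\sqrt{\log m/\log\log m}\big)$.
\end{theorem}

This is Theorem~3.1 of~\cite{jz}, with $96$ in place of $2\cdot10^8$ and
no condition on $n$ in the upper bound. The lower bound is obtained
there from an example with $m=2^n$, and no upper limit on $n$ is written
out. Some limit is necessary (Remark~\ref{rem:range}), so we have made
one explicit. The upper bound follows from the next two statements,
which hold for every nonempty compact $X\subseteq\reals^n$.

\begin{theorem}\label{thm:prior}
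If $Q\succeq0$ and $\normal(0,Q)$ gives $X$ probability at least $3/4$,
then $D(Q)\le4R(X)$.
\end{theorem}

\begin{theorem}\label{thm:det}
There is $Q\in\Q(X)$ such that $R_T(X)\le4D(Q)$.
\end{theorem}

\section{Lower bounding the minimax risk}

\begin{proof}[Proof of Theorem~\ref{thm:prior}]
Let $r>R(X)$, and let $M$ be an estimator with risk at most $r$ at every
point of $X$. Draw $\xi\sim\normal(0,Q)$ independently of $w$, put
$y=\xi+w$, and consider
\[
\Phi=\E\exp\Big(-\frac{\|\xi-M(y)\|^2}{2r}\Big).
\]

First condition on $\xi$. When $\xi\in X$, the conditional expectation
is at least $e^{-1/2}$ by Jensen's inequality. Hence
$\Phi\ge\frac34e^{-1/2}$.

Next condition on $y$, which fixes $M(y)$. In an orthonormal eigenbasis
of $Q$, the coordinates of $\xi$ given $y$ are independent normal
variables with variances $v_j=\lambda_j/(1+\lambda_j)$. For
$Z\sim\normal(b,v)$ with $v\ge0$, completing the square gives
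\[
\E e^{-Z^2/(2r)}=(1+v/r)^{-1/2}\,e^{-b^2/(2(r+v))}\le(1+v/r)^{-1/2}.
\]
Hence $\Phi\le\prod_j(1+v_j/r)^{-1/2}\le(1+D(Q)/r)^{-1/2}$.

The two bounds give $1+D(Q)/r\le16e/9<5$. Now let $r$ decrease to $R(X)$.
\end{proof}

\section{A projection from a maximal determinant}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $Q$ maximize $\det(I+Q)$ over $\Q(X)$, and let $x\in X$. The segment
from $Q$ to $xx^T$ lies in $\Q(X)$, so
\[
0\ge\frac{d}{dt}\Big|_{t=0}\ln\det\big(I+Q+t(xx^T-Q)\big)
=x^T(I+Q)^{-1}x-D(Q).
\]
Let $P$ project on the span of the eigenvectors of $Q$ with eigenvalue
at least $1$. Checking on each eigenvector, we see that
\[
I-P\preceq2(I+Q)^{-1}\qquad\text{and}\qquad P\preceq2Q(I+Q)^{-1}.
\]
So each of the two terms in~\eqref{eq:risk} is at most $2D(Q)$.
\end{proof}

\section{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
Write $X=\{x:|a_i^Tx|\le1,\ 1\le i\le m\}$, and take $Q$ from
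Theorem~\ref{thm:det}. As $Q$ is an average of matrices $xx^T$ with
$x\in X$, we have $a_i^TQa_i\le1$ for all $i$. Let $L=6\ln m$ and
$\xi\sim\normal(0,Q/L)$. Each $a_i^T\xi$ is a centered normal variable
of variance at most $1/L$, so by~\eqref{eq:gauss},
\[
\prob(\xi\notin X)\le me^{-L/2}=m^{-2}\le1/4.
\]
By~\eqref{eq:scale} and Theorem~\ref{thm:prior} applied to $Q/L$,
\begin{equation}\label{eq:chain}
R_T(X)\le4D(Q)\le4L\,D(Q/L)\le16L\,R(X).
\end{equation}
Since $16L=96\ln m$, this is the claim.
\end{proof}

For the lower bound we use the $\ell_1$ ball, as~\cite{jz} does. Its
risks are quoted there from Donoho and Johnstone~\cite{dj}. The
following standard estimates suffice.

\begin{lemma}\label{lem:l1}
\emph{(a)} Let $\Pi$ be the nearest point map onto $sB_1^d$. For every
$x\in sB_1^d$,
\[
\E\|x-\Pi(x+w)\|^2\le s\sqrt{8\ln(2d)}.
\]
\emph{(b)} Suppose that $Y\in\F_\infty^{N,d}$ contains $\sqrt d\,B_1^d$,
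and that $d\le n\le m-N$. Then $\beta_\infty^{m,n}\ge d/R(Y)$.
\end{lemma}

\begin{proof}
(a) By convexity, $z=\Pi(x+w)$ satisfies $(x+w-z)^T(x-z)\le0$. Thus
$\|x-z\|^2\le w^T(z-x)\le2s\|w\|_\infty$. Take expectations and
use~\eqref{eq:gauss}.

(b) The body $X=Y\times[-\epsilon,\epsilon]^{n-d}$ needs at most $m$
constraints. Adding zero rows if necessary, we have
$X\in\F_\infty^{m,n}$. For any projection $P$, the average
of~\eqref{eq:risk} over the points $\sqrt d\,e_1,\dots,\sqrt d\,e_d$ of
$X$ is $\sum_{j\le d}(1-P_{jj})+\tr P\ge d$. So $R_T(X)\ge d$.
Estimating the last $n-d$ coordinates by zero shows that
$R(X)\le R(Y)+n\epsilon^2$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
Let $d=\min\{n,\lceil\frac12\log_2m\rceil\}$, so that
$d=\Theta(\log m)$. The body $Y=\sqrt d\,B_1^d$ is given by
$N=2^{d-1}\le\sqrt m$ constraints $|a^Tx|\le\sqrt d$, one for each pair
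$\pm a$ of sign vectors. By Lemma~\ref{lem:l1},
\[
\beta_\infty^{m,n}\ge\sqrt{\frac{d}{8\ln(2d)}}
=\Omega\Big(\sqrt{\frac{\log m}{\log\log m}}\Big).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:range}
If $n>m$, no set $X=\{x:\|Ax\|_\infty\le1\}$ is bounded. Admitting
unbounded sets would not extend the lower bound to all $n$. Indeed, $X$
then contains a subspace of dimension $n-m$, whose minimax risk is
$n-m$, while $R_T(X)\le n$. So $\beta(X)\le2$ whenever $n\ge2m$. Neither
the argument of~\cite{jz} nor ours gives the lower bound when $n$ is
very close to $m$.
\end{remark}

\section{Discussions}

The proof of Theorem~\ref{thm:main} is complete. This section adds two
further results.

\subsection{Bodies of type 2}\label{sec:type}

Let $X$ be the unit ball of a norm $\|\cdot\|_X$ on $\reals^n$. Its
type-2 constant is the least $T\ge1$ such that
$\E\|\sum_l\varepsilon_lx_l\|_X^2\le T^2\sum_l\|x_l\|_X^2$ for every
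finite sequence $(x_l)$, where the $\varepsilon_l$ are independent
uniform signs. Dilating $X$ does not change $T$.

\begin{corollary}
If $X$ has type-2 constant $T$, then $\beta(X)\le64T^2$. In particular,
$\beta_p^{m,n}\le64(p-1)$ for $2\le p<\infty$.
\end{corollary}

\begin{proof}
Write the matrix of Theorem~\ref{thm:det} as a convex combination
$Q=\sum_l\theta_lx_lx_l^T$ with $x_l\in X$. For independent standard
normal $g_l$, the vector $G=\sum_l\sqrt{\theta_l}\,g_lx_l$ has law
$\normal(0,Q)$. Conditioning on the $|g_l|$ gives $\E\|G\|_X^2\le T^2$.
By Markov's inequality, $G/(2T)\in X$ with probability at least $3/4$.
So~\eqref{eq:chain} holds with $L=4T^2$. The second claim follows from
the standard fact that $\ell_p$, and hence each of its subspaces, has
type-2 constant at most $\sqrt{p-1}$.
\end{proof}

A bound polynomial in $T$ was conjectured in~\cite[Section~2]{neykov}.
The second claim gives Conjecture~7.1 of~\cite{jz}, without the factor
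$\log m$ allowed there.

\subsection{Tightness of the logarithmic factor}

The first open question in~\cite{jz} asks where the truth lies between
the two bounds of Theorem~\ref{thm:main}. Once $n$ is slightly larger
than $\log^2m$, it is the upper bound.

\begin{propo}\label{pro:tight}
If $(\ln m)^2\ln\ln m\le n\le m-\sqrt m$, then
$\beta_\infty^{m,n}=\Theta(\log m)$ as $m\to\infty$.
\end{propo}

The example keeps only some of the facets of an $\ell_1$ ball. To choose
them we use a theorem of Litvak, Pajor, Rudelson and
Tomczak-Jaegermann~\cite{lprt}, which sharpens one of Giannopoulos and
Hartzoulaki~\cite{gh}. The form below is the case of random signs
in~\cite[Theorem~1.2]{gkkmr}.

\begin{fact}\label{fact:signs}
There are absolute constants $C_0,c_0>0$ such that, whenever
$N\ge C_0d$, some $a_1,\dots,a_N\in\{-1,1\}^d$ satisfy
\[
\conv\{\pm a_1,\dots,\pm a_N\}\supseteq
c_0\big(B_\infty^d\cap\sqrt{\ln(eN/d)}\,B_2^d\big).
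\]
\end{fact}

\begin{proof}[Proof of Proposition~\ref{pro:tight}]
For large $m$, apply Fact~\ref{fact:signs} with
$d=\lceil(\ln m)^2\ln\ln m\rceil$ and $N=\lfloor\sqrt m\rfloor$. Put
$h=\ln(eN/d)=\Theta(\log m)$ and $s=\sqrt d/c_0$. The polytope
$Y=\{x:|a_i^Tx|\le\sqrt d,\ 1\le i\le N\}$ contains $\sqrt d\,B_1^d$.
Taking polars in Fact~\ref{fact:signs} gives
\[
Y\subseteq s\conv\big(B_1^d\cup h^{-1/2}B_2^d\big)
\subseteq sB_1^d+sh^{-1/2}B_2^d.
\]
Decompose $x\in Y$ accordingly as $u+v$. The nearest point map $\Pi$
onto $sB_1^d$ is $1$-Lipschitz, so
$\|x-\Pi(x+w)\|\le\|u-\Pi(u+w)\|+2\|v\|$. By Lemma~\ref{lem:l1}(a) and
the choice of $d$,
\[
R(Y)\le2s\sqrt{8\ln(2d)}+8s^2/h=O(d/\log m).
\]
Lemma~\ref{lem:l1}(b) now gives $\beta_\infty^{m,n}=\Omega(\log m)$, and
Theorem~\ref{thm:main} gives the matching upper bound.
\end{proof}

\section{Conclusion}

One extremal covariance matrix yields both a good projection and a hard
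prior. The shape of $X$ enters only through the amount by which that
prior must be shrunk to fit inside it. We leave two questions.
\begin{enumerate}
\item What is the order of $\beta_\infty^{m,n}$ outside the range of
Proposition~\ref{pro:tight}? In particular, is it bounded when $m=n$?
\item What is the best constant in front of $\ln m$ as $m\to\infty$?
\end{enumerate}

\end{document}
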